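# Sharp threshold asymptotics of the spectral shift function for the half-plane magnetic Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spectral shift function of the Dirichlet magnetic Laplacian on a half-plane near the Landau levels. For power-like potentials, we remove the sign and smoothness assumptions from the theorem of Bruneau and Miranda and find the second term of the asymptotics. For compactly supported potentials, we find the exact leading coefficient on both sides of every Landau level. For a repulsive compactly supported potential, we prove that the spectral shift function has a finite limit at the bottom of the spectrum, proportional to the half-plane capacity of the support.

## 1. Introduction and results

Let $\mathbb H=\{z=x+iy:x>0\}$, and let $H_0$ be the Dirichlet realization of $-\partial_x^2+(-i\partial_y-bx)^2$ in $L^2(\mathbb H)$, with $b>0$. Its spectrum is $[b,\infty)$, with thresholds at the Landau levels $\mathcal E_j=(2j-1)b$. Let $V$ be real and measurable, with
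$$|V(z)|\le C\langle z\rangle^{-m},\qquad m>2. \tag{1.1}$$
Write $\xi(E;V)$ for the spectral shift function of the pair $(H_0+V,H_0)$, and put $N(\lambda,V)=\frac1{2\pi}|\{z\in\mathbb H:V(z)>\lambda\}|$. Since $\xi$ is defined almost everywhere, limits $\lambda\downarrow0$ are taken outside a null set.

### Previous results

**Power-like decay.** Bruneau and Miranda [BM, Theorem 2.3] proved that
$$\xi(\mathcal E_j\pm\lambda;V)=\pm bN(\lambda,\pm V)(1+o(1)).$$
They assume that $\pm V\ge0$, that $V$ is a smooth symbol of order $-m$, that $N(\lambda,\pm V)\ge c\lambda^{-2/m}$, and that
$$\lim_{s\downarrow0}\limsup_{\lambda\downarrow0}\lambda^{2/m}\big(N((1-s)\lambda,\pm V)-N((1+s)\lambda,\pm V)\big)=0. \tag{1.2}$$
We read their symbol condition as including $\nabla V=O(\langle z\rangle^{-m-1})$, which the expansion in [BM, Proposition 4.4] requires.

**Compact support.** For $V\ge0$, Bruneau, Miranda and Raikov [BMR, Corollary 2.2] showed that the number of eigenvalues of $H_0-V$ below $b-\lambda$ lies asymptotically between $C_-|\ln\lambda|^{1/2}$ and $C_+|\ln\lambda|^{1/2}$. Their constants satisfy $C_+/C_->e\pi$. In [BM, §2.2, Remark 2] the same order is stated below every Landau level, and the study of $\xi$ for compactly supported perturbations is posed as an open problem.

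Later work treats Iwatsuka operators [MP] and potentials of variable sign in three dimensions [BLM]. To my knowledge, the results above remain the best known for the half-plane.

### New results

**Theorem 1.** Assume (1.1), with no condition on the sign of $V$. Fix $j\ge1$ and a sign $\pm$.

**(a)** Suppose that (1.2) holds and that $\sup_{z'\in\mathbb H,\,|z'-z|\le1}|V(z')-V(z)|=o(|z|^{-m})$ as $z\to\infty$. Then
$$\xi(\mathcal E_j\pm\lambda;V)=\pm bN(\lambda,\pm V)+o(\lambda^{-2/m}).$$

**(b)** Suppose that $V(re^{i\theta})=\omega(\theta)r^{-m}+O(r^{-m-1})$, where $\omega$ is Lipschitz on $[-\frac\pi2,\frac\pi2]$ and $\int|\omega|^{1/m-1}d\theta<\infty$. Put $\omega_\pm=\max(\pm\omega,0)$. Then
$$\begin{aligned}\pm\xi(\mathcal E_j\pm\lambda;V)={}&\frac b{4\pi}\Big(\int_{-\pi/2}^{\pi/2}\omega_\pm^{2/m}d\theta\Big)\lambda^{-2/m}\\&-\frac{\sqrt b}{2\pi}\Big(\omega_\pm(\tfrac\pi2)^{1/m}+\omega_\pm(-\tfrac\pi2)^{1/m}\Big)\lambda^{-1/m}|\ln\lambda|^{1/2}+O(\lambda^{-1/m}).\end{aligned}$$

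Part (a) contains [BM, Theorem 2.3]. The integral condition in (b) holds, for example, if $\omega$ has no zeros or only simple zeros.

For compactly supported potentials we make the following assumption. It involves no boundary regularity.

**(K)** The set $\Omega\ne\emptyset$ is open and has finitely many components, and $K=\overline\Omega$ is a compact subset of $\mathbb H$. The potential $V\ge0$ is bounded, vanishes outside $K$, and has a positive lower bound on each compact subset of $\Omega$.

Let $G(z,w)=\ln\left|\frac{z+\bar w}{z-w}\right|$ be the Green function of $\mathbb H$. There is a unique positive measure $\nu$ on $K$ whose potential $G\nu$ equals $x$ on $K$ (see §4). Define
$$\mathfrak q=\nu(K),\qquad \mathfrak d=\int x\,d\nu .$$
These are the charge and the first moment induced on the grounded conductor $K$ by a uniform field. The number $2\mathfrak d=\lim_{x\to\infty}x\,G\nu(x)$ is the half-plane capacity of $K$.

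**Theorem 2.** Assume (K). For every $j\ge1$ and both signs:

**(a)** $\xi(\mathcal E_j\pm\lambda;-V)=-\mathfrak q\sqrt{b|\ln\lambda|}\,(1+o(1))$.

**(b)** $\xi(\mathcal E_j\pm\lambda;V)=O(1)$.

At the lowest Landau level:

**(c)** $\lim_{\lambda\downarrow0}\xi(b+\lambda;V)=b\,\mathfrak d$.

In particular, $H_0-V$ has $\mathfrak q\sqrt{b|\ln\lambda|}(1+o(1))$ eigenvalues below $b-\lambda$, which closes the gap in [BMR]. For a disc of radius $r$ whose centre is at distance $d>r$ from the edge,
$$\mathfrak q=\frac{\sqrt{d^2-r^2}}{\operatorname{arcosh}(d/r)}.$$
The limit in (c) does not depend on the strength of $V$.

The band decomposition below follows [BM]. The link between Green potentials and restrictions of analytic functions goes back to the theory of $n$-widths [W, PSY]. For the Landau Hamiltonian on the whole plane, logarithmic capacity appears in [FP].

## 2. Preliminaries

The dilation $z\mapsto\sqrt b\,z$ reduces both theorems to $b=1$, because $\mathfrak q$ and $\mathfrak d$ are homogeneous of degrees 1 and 2. We take $b=1$ and fix $j$. Constants are independent of small $\lambda$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms, and $[f]=|f\rangle\langle f|$.

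### 2.1. The band function

Let $h(k)=-\partial_x^2+(x-k)^2$ on $\mathbb R_+$, with the Dirichlet condition. Denote its $j$-th eigenvalue by $\mathcal E_j+\varepsilon(k)$ and a real normalized eigenfunction by $\psi_k$. The function $\varepsilon$ is positive and strictly decreasing. As $k\to\infty$,
$$\varepsilon(k)\asymp k^{2j-1}e^{-k^2},\qquad \tau(k):=-\frac{\varepsilon'(k)}{\varepsilon(k)}=2k+O(k^{-1}),\qquad |\varepsilon''|\le Ck^2\varepsilon. \tag{2.1}$$
The first two statements follow from [HPS, Theorem 1.4]. The third is due to Ivrii; see [BM, Proposition 3.5].

Fix a large $k_0$, and define $L$ by $\varepsilon(L)=\lambda$. Then
$$L=|\ln\lambda|^{1/2}+o(1),\qquad |\ln(\varepsilon(k)/\lambda)|\ge\tfrac12L|k-L|\quad(k\ge k_0). \tag{2.2}$$

Let $\varphi_k(x)=p(k-x)e^{-(k-x)^2/2}$ be the $j$-th normalized oscillator eigenfunction on $\mathbb R$. Here $p$ is a polynomial of degree $j-1$.

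**Lemma 3.** With a suitable choice of sign, $\psi_k$ extends analytically to a half-strip $\kappa:=\operatorname{Re}k>k_0-2$, $|\operatorname{Im}k|<c$. There $d_k=\psi_k-\varphi_k$ satisfies
$$\|e^{|x-\kappa|}d_k\|_{L^2(\mathbb R_+)}\le Ce^{-\kappa^2/4}. \tag{2.3}$$
For fixed $0<x_0<x_1$ there are $C,c'>0$ such that
$$\|d_k\|_{L^2(x_0,x_1)}\le Ce^{-\kappa^2/2-c'\kappa}. \tag{2.4}$$

*Proof.* We have $\|(x-\kappa)u\|\le\|h(\kappa)u\|$. Hence, for $\kappa$ large and $|\operatorname{Im}k|$ small, the resolvent of $h(k)$ is uniformly bounded on the circle $|E-\mathcal E_j|=1$. The corresponding Riesz projection $\pi_k$ is analytic and has rank one.

Take a real $\zeta\in C_c^\infty[0,1)$ with $\zeta(0)=1$, and put $u_k=\varphi_k-\varphi_k(0)\zeta$. Then $(h(k)-\mathcal E_j)u_k$ is supported in $[0,1]$ and has norm $O(\delta_\kappa)$, where $\delta_\kappa=\kappa^{j+1}e^{-\kappa^2/2}$. The Riesz formula gives $\pi_ku_k-u_k=O(\delta_\kappa)$ and $\varepsilon(k)=O(\delta_\kappa)$. Since $\int_{\mathbb R}\varphi_k^2=1$, the function $\psi_k=\pi_ku_k/(\int(\pi_ku_k)^2)^{1/2}$ is analytic and $\|d_k\|=O(\delta_\kappa)$.

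Put $W=(x-k)^2-\mathcal E_j-\varepsilon(k)$. We use Agmon's inequality
$$\int(\Phi^2\operatorname{Re}W-\Phi'^2)|f|^2\le\|\Phi f\|\,\|\Phi(-f''+Wf)\|,$$
valid for real bounded Lipschitz $\Phi$ with $(\Phi f)(0)=0$.

First take $f=\psi_k-u_k$ and $\Phi=\min(e^{|x-\kappa|},n)$. Here $-f''+Wf=\varepsilon u_k-(h(k)-\mathcal E_j)u_k$, and $\operatorname{Re}W\ge2$ for $|x-\kappa|\ge C$. Thus $\|\Phi f\|\le Ce^\kappa\delta_\kappa$. Letting $n\to\infty$ gives (2.3).

Next take $f=d_k$ and $\Phi=e^{\kappa s(x)/2}-1$, where $s(x)=\operatorname{dist}(x,\mathbb R\setminus(0,x_1+1))$. Now $-f''+Wf=\varepsilon\varphi_k$ and $\|\Phi\varphi_k\|\le C$. For large $\kappa$ we have $\operatorname{Re}W\ge\frac34\kappa^2$ and $\Phi'^2\le\frac12\kappa^2(\Phi^2+1)$ on $(0,x_1+1)$. Thus $\|\Phi d_k\|=O(\delta_\kappa)$, which gives (2.4). ∎

### 2.2. The spectral shift function

For $E$ near $\mathcal E_j$, decompose
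$$(H_0-E)^{-1}=\mathcal R_<(E)+\mathcal R_>(E)+\frac1{2\pi}\int_{k_0}^\infty\frac{[\psi_ke^{iky}]}{\varepsilon(k)+\mathcal E_j-E}\,dk. \tag{2.5}$$
The term $\mathcal R_<$ comes from the bands below the $j$-th. The term $\mathcal R_>$ comes from the higher bands and from the part $k<k_0$ of the $j$-th band. Thus $\mathcal R_>$ is analytic near $\mathcal E_j$ and nonnegative for real $E$ there, and $\|H_0\mathcal R_>\|\le C$. The diamagnetic inequality gives
$$\|\mathcal R_>(E)u\|_2\le C\|u\|_{L^2} \tag{2.6}$$
for multiplication operators $u$.

Put $v_0=\langle z\rangle^{-m/2}$. By [BM, Proposition 3.6 and Lemma 3.8], the terms of (2.5), multiplied on both sides by $v_0$, have boundary values at real $E\ne\mathcal E_j$ near $\mathcal E_j$. The total imaginary part has rank at most $j$, and $\|v_0\mathcal R_<(E+i0)v_0\|_1\le C$.

For self-adjoint Fredholm operators $X,Y$ with compact difference, let $\operatorname{ind}(X,Y)$ be the index of the pair of their negative spectral projections. This index obeys the chain rule, and a perturbation of rank $r$ changes it by at most $r$. It is constant along norm-continuous paths with constant kernel dimension, because the negative projections then vary continuously. In particular, it is unchanged by $X\mapsto U^*XU$ when $U$ is invertible and $U-1$ is compact.

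Put $v=|V|^{1/2}$ and write $V=vJv$, where $J$ takes the values $\pm1$. Let
$$T(E)=v(H_0-E)^{-1}v,\qquad A(E)=\operatorname{Re}T(E+i0).$$
The formula of Gesztesy–Makarov and Pushnitski [P] states that, for almost every $E$,
$$\xi(E;V)=\int_{\mathbb R}\operatorname{ind}\big(J+A(E)+t\operatorname{Im}T(E+i0),\,J\big)\frac{dt}{\pi(1+t^2)}.$$
Consequently, near $\mathcal E_j$,
$$|\xi(E;V)-\operatorname{ind}(J+A(E),J)|\le j. \tag{2.7}$$

We measure errors by
$$\rho(X)=\sum_n\min(1,s_n(X)^2)=\min_F\big(\operatorname{rank}F+\|X-F\|_2^2\big),$$
where $s_n(X)$ are the singular values. The second expression shows that $\rho^{1/2}$ is subadditive. Also $\rho(X)\le\min(\|X\|_1,\|X\|_2^2)$. If $\Sigma$ is a self-adjoint involution and $X$ is compact and self-adjoint, then
$$|\operatorname{ind}(\Sigma+X,\Sigma)|\le\rho(X). \tag{2.8}$$
Indeed, $X$ has norm less than 1 after removing a part of rank at most $\rho(X)$.

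## 3. Proof of Theorem 1

Put $R=\lambda^{-1/m}$ and $\chi=\mathbf 1_{\{x>L\}}$. Let $P=\frac1{2\pi}\int_{\mathbb R}[\varphi_ke^{iky}]\,dk$ be the $j$-th Landau projection in $L^2(\mathbb R^2)$. Its kernel satisfies
$$P(z,z)=\tfrac1{2\pi},\qquad |P(z,z')|\le Ce^{-|z-z'|^2/8}.$$
We write $P_f=PfP$, acting on $\operatorname{Ran}P$.

### 3.1. Replacing the resolvent by a truncated Landau projection

**Lemma 4.** Let $\tilde v^2=\langle z\rangle^{-m}\min(R,\langle z\rangle,e^{(x-L)_+})$ and
$$\mathcal M=\operatorname{Re}(H_0-\mathcal E_j\mp\lambda-i0)^{-1}\pm\lambda^{-1}\chi P\chi .$$
Then $\rho(\tilde v\mathcal M\tilde v)\le CR$.

*Proof.* We have $\tilde v\le1$ and $\tilde v\le R^{1/2}v_0$. So $\|\tilde v\mathcal R_<\tilde v\|_1\le CR$, and (2.6) gives $\|\tilde v\mathcal R_>\tilde v\|_2^2\le CR$. It remains to treat
$$\mathrm{p.v.}\!\int_{k_0}^\infty\frac{[f_k]}{\varepsilon(k)\mp\lambda}\,dk\pm\frac1\lambda\int_{\mathbb R}[f_k^0]\,dk,\qquad f_k=\tilde v\psi_ke^{iky},\quad f_k^0=\tilde v\chi\varphi_ke^{iky}. \tag{3.1}$$

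*Step 1: finite-rank approximation.* Put $\|\phi\|_*=\|e^{(x-L)_+/2}\phi\|_{L^2(\mathbb R_+)}$. Let $I$ be an interval of length $\ell\le1$. Suppose $\phi_k$ is analytic with $\|\phi_k\|_*\le1$ in the complex $c\ell$-neighbourhood of $I$. Then for each $n\ge1$ there is an orthogonal projection $\Pi$ of rank at most $Cn$ such that
$$\|(1-\Pi)\tilde v\phi_ke^{iky}\|\le C\big(e^{-n}+(n/\ell)^{(1-m)/2}\big),\qquad k\in I. \tag{3.2}$$
To see this, note that the part with $|y|>n/\ell$ has norm at most $C(n/\ell)^{(1-m)/2}$. The remaining part is analytic in $k$ and bounded by $Ce^{cn}$. On each of a fixed number of subintervals, a Taylor polynomial of degree $O(n)$ approximates it within $Ce^{-n}$. Let $\Pi$ project onto the span of the Taylor coefficients.

For two such families on a unit interval, and a measurable coefficient with $|a(k)|\le\alpha$, we obtain
$$\rho\Big(\int_Ia(k)\,|\tilde v\phi_ke^{iky}\rangle\langle\tilde v\tilde\phi_ke^{iky}|\,dk\Big)\le C\alpha^{1/m}. \tag{3.3}$$
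For $\alpha\le1$, use the trace norm. For $\alpha>1$, take a projection $\Pi$ serving both families. The operator is then a term of rank $O(n)$ plus its compression by $1-\Pi$, which has trace norm $O(\alpha n^{1-m})$. Choose $n=\alpha^{1/m}$.

*Step 2: away from $k=L$.* Let $I_n=[L+n,L+n+1]$ for $n\in\mathbb Z$. In a fixed complex neighbourhood of $I_n$, (2.3) and Gaussian decay give
$$\begin{aligned}&\|\psi_k\|_*\le C,&&\|\chi\varphi_k\|_*\le Ce^{-n^2/8}&&(n<0),\\&\|\psi_k\|_*+\|\chi\varphi_k\|_*\le Ce^{n/2},&&\|\psi_k-\chi\varphi_k\|_*\le Ce^{-n^2/8}&&(n\ge0).\end{aligned}$$
Here $\psi_k$ is needed only on intervals meeting $[k_0,\infty)$.

Let $I_*=[L-1/L,L+1/L]$. By (2.2), outside $I_*$ the quantities
$$\Big|\frac1{\varepsilon\mp\lambda}\Big|\quad(k_0\le k<L),\qquad \Big|\frac1{\varepsilon\mp\lambda}\pm\frac1\lambda\Big|\quad(k>L)$$
are at most $C\lambda^{-1}e^{-L|k-L|/2}$. To the right of $I_*$, write the integrand of (3.1) as
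$$\Big(\frac1{\varepsilon\mp\lambda}\pm\frac1\lambda\Big)[f_k]\mp\frac1\lambda\big([f_k]-[f_k^0]\big).$$
Set aside the part over $I_*$ of the first integral in (3.1). By (3.3), what remains on $I_n$ has $\rho\le CRe^{-|n|/m}$. Subadditivity of $\rho^{1/2}$ bounds the total by $CR$.

*Step 3: the interval $I_*$.* Use (3.2) with $n=R$ and $\ell=2/L$. At the cost of rank $O(R)$, replace $f_k$ by $(1-\Pi)f_k$, whose squared norm is $O((RL)^{1-m})$.

On $I_*$ we have $|\varepsilon\mp\lambda|\ge c\lambda L|k-L|$. The part with $|k-L|>\lambda^4$ therefore has trace norm at most
$$C(RL)^{1-m}(\lambda L)^{-1}|\ln\lambda|\le CRL^{2-m}\le CR.$$
For $|k-L|\le\lambda^4$, (2.1) gives $(\varepsilon-\lambda)^{-1}=(\varepsilon'(L)(k-L))^{-1}+O(\lambda^{-1})$. Moreover $\|f_k\|\le C$ and $\|f_k-f_L\|\le C|k-L|^{1/2}$, because $m>2$. So this part of the principal value has trace norm $O(1)$. For the denominator $\varepsilon+\lambda$, the same bound is immediate. ∎

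### 3.2. A Weyl law with an explicit error

Suppose that, for some $0\le\delta\le1\le a$,
$$|V(z)-V(z')|\le\langle z\rangle^{-m}(\delta+a\langle z\rangle^{-1})\qquad(z,z'\in\mathbb H,\ |z-z'|\le1). \tag{3.4}$$
On $\mathbb R^2$ define
$$q=\pm1-\frac{\chi V}\lambda,\qquad \eta=\frac{(\delta+a\langle z\rangle^{-1})e^{-(L-x)_+}+e^{-|x-L|}}{\lambda\langle z\rangle^m},\qquad \gamma=\frac\eta{|q|+\eta}.$$
Let $D=\{x>L,\ \pm V>\lambda\}$.

**Proposition 5.** With $C$ independent of $\lambda$, $\delta$ and $a$,
$$\Big|\xi(\mathcal E_j\pm\lambda;V)\mp\frac{|D|}{2\pi}\Big|\le C\Big(R+\int_{\mathbb R^2}\gamma^2\Big).$$

*Proof. Step 1: a weight.* Put $w=(|q|+\eta)^{-1/2}$. For fixed $\lambda$, this function is bounded above and below and tends to 1 at infinity. Thus $P_w$ is invertible and $P_w-1$ is compact.

For all $z,z'$,
$$|q(z)-q(z')|+\eta(z')\le C\eta(z)e^{C|z-z'|}. \tag{3.5}$$
The bound on $\eta(z')$ follows from the definition. For $q$, iterate (3.4) if both points lie in $\{x>L\}$. If they lie on opposite sides of $x=L$, use (1.1) and $|x-L|\le|z-z'|$.

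Applying (3.5) in both directions gives
$$|w(z')/w(z)-1|\le C\gamma(z)e^{C|z-z'|}. \tag{3.6}$$
In particular, $\|w^{-1}Pw\|\le C$ by Schur's test. We also have
$$\lambda^{-1/2}\chi|V|w\le C\tilde v. \tag{3.7}$$
Where $|V|\le\lambda/2$, this follows from $w^2\le2$. Elsewhere $\langle z\rangle\le CR$, and it follows from $w^2\le1/\eta$.

*Step 2: two congruences.* Let $A=A(\mathcal E_j\pm\lambda)$ and $S=\lambda^{-1/2}v\chi P$, and put $M=A\pm SS^*=v\mathcal Mv$. On $L^2(\mathbb H)\oplus\operatorname{Ran}P$ consider the form of
$$\begin{pmatrix}J+M&S\\S^*&\pm1\end{pmatrix}.$$
The substitution $(u,f)\mapsto(u,f\mp S^*u)$ turns it into $(J+A)\oplus(\pm1)$. The substitution $(u,f)\mapsto(u-JSP_wf,\,P_wf)$ turns it into
$$\mathbb X=(J\oplus P_wP_qP_w)+Y^*MY,\qquad Y(u,f)=u-JSP_wf.$$
Both substitutions are invertible compact perturbations of the identity. Hence
$$\operatorname{ind}(J+A,J)=\operatorname{ind}(\mathbb X,\,J\oplus(\pm1)). \tag{3.8}$$
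By (3.7) and the bound on $w^{-1}Pw$, we can write $vY=\tilde vZ$ with $\|Z\|\le C$. Lemma 4 then gives $\rho(Y^*MY)\le CR$.

*Step 3: the Toeplitz block.* Put $\sigma=\pm(1-2\mathbf 1_D)$. Then $q=\sigma|q|$ and $|w^2q-\sigma|=\gamma$. The kernel of $wPqPw-P\sigma P$ is
$$\int P(z_1,z)P(z,z_2)\big(w(z_1)q(z)w(z_2)-\sigma(z)\big)\,dx\,dy.$$
By (3.6), its modulus is at most $C\int\gamma(z)e^{-c|z_1-z|^2-c|z_2-z|^2}dx\,dy$. Therefore
$$\|P_wP_qP_w-P_\sigma\|_2^2\le C\int\gamma^2.$$

Let $Q=P_{\mathbf 1_D}$, so that $\operatorname{Tr}Q=|D|/2\pi$. If $z\in D$ and $z'\notin D$, then $|q(z)|\le|q(z)-q(z')|$. By (3.5), this implies $\gamma(z)\ge ce^{-C|z-z'|}$. Hence
$$\operatorname{Tr}(Q-Q^2)=\int_D\int_{D^c}|P(z,z')|^2\le C\int\gamma^2.$$
Let $Q_0$ be the spectral projection of $Q$ for $(\frac12,1]$. Then $\|Q-Q_0\|_1\le2\operatorname{Tr}(Q-Q^2)$.

The involution $\Sigma=J\oplus(\pm(1-2Q_0))$ thus satisfies $\rho(\mathbb X-\Sigma)\le C(R+\int\gamma^2)$, and
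$$\operatorname{ind}(\Sigma,J\oplus(\pm1))=\pm\operatorname{rank}Q_0=\pm\frac{|D|}{2\pi}+O\Big(\int\gamma^2\Big).$$
Now combine (2.7), (2.8) and (3.8). ∎

### 3.3. Proof of Theorem 1(a)

For every $\delta\in(0,1]$, (3.4) holds with some $a$. Fix $s\in(0,1)$. The set $\{|q|<s\}$ has area at most
$$2\pi\big(N((1-s)\lambda,\pm V)-N((1+s)\lambda,\pm V)\big).$$
Outside this set, $\gamma\le\min(1,\eta/s)$. Integrating the three terms of $\eta$ separately gives
$$\int\min(1,\eta/s)^2\le C(\delta/s)^{2/m}R^2+C_{a,s}\big(\lambda^{-2/(m+1)}+R\big).$$
Divide by $R^2$ and let $\lambda$, then $\delta$, then $s$ tend to zero. By (1.2), the error in Proposition 5 is $o(R^2)$. Finally, $|D|=2\pi N(\lambda,\pm V)+O(RL)$. ∎

### 3.4. Proof of Theorem 1(b)

Now (3.4) holds with $\delta=0$. We first show that $\int\gamma^2=O(R)$.

On $\{x\le L\}$, and also on $\{x>L,\ r>C_1R\}$ for large $C_1$, we have $|q|\ge\frac12$. These regions contribute $O(R)$, because
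$$\int_{\mathbb R^2}\min\big(1,\lambda^{-1}|y|^{-m}e^{-|x-L|}\big)^2\le CR,\qquad \int_{r>R}\lambda^{-2}r^{-2m-2}\le C.$$
The disc $r\le R^{1/2}$ has area $O(R)$.

Put $\Delta=\omega(\theta)\mp\lambda r^m$. In the remaining region, $\lambda r^mq=-\Delta+O(1/r)$. Hence $\gamma\le C(\gamma_1+\gamma_2)$ there, where
$$\gamma_1=\min\big(1,(r|\Delta|)^{-1}\big),\qquad\gamma_2=\min\big(1,e^{L-x}|\Delta|^{-1}\big).$$
With $r_0=R|\omega|^{1/m}$ we have $|\Delta|\ge|\omega|\,|1-(r/r_0)^m|$. Split the radial integral at $r_0/2$ and $2r_0$, and use $\gamma_1^2\le(r|\Delta|)^{-1}$ on the two outer parts. This gives
$$\int_0^\infty\gamma_1^2\,r\,dr\le Cr_0/|\omega|=CR|\omega|^{1/m-1}.$$
So $\int_{\mathbb H}\gamma_1^2=O(R)$.

In the remaining region, $\gamma_2>\gamma_1$ forces $x\le C\ln R$. For $0<x\le C\ln R$ and $R^{1/2}\le r\le C_1R$,
$$\Delta=\omega(\tfrac\pi2\operatorname{sgn}y)\mp\lambda|y|^m+O(R^{-1/3}). \tag{3.9}$$
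Since $|u^m-u_0^m|\ge|u-u_0|^m$ for $u,u_0\ge0$, on this set we get
$$\int\gamma_2^2\,dy\le CR\,(e^{L-x}+R^{-1/3})^{1/m}.$$
The integral of this bound over $L<x<C\ln R$ is $O(R)$. Thus $\int\gamma^2=O(R)$.

It remains to compute $|D|$. The set $D$ differs from $\{x>L,\ \pm\Delta>0\}$ only where $r|\Delta|\le C$. By the bound for $\gamma_1$, this difference has area $O(R)$. The set $\{z\in\mathbb H:\pm\Delta>0\}$ has area $\frac12R^2\int\omega_\pm^{2/m}$. By (3.9), its part in $0<x\le L$ has area
$$LR\big(\omega_\pm(\tfrac\pi2)^{1/m}+\omega_\pm(-\tfrac\pi2)^{1/m}\big)+O(LR^{1-1/(3m)}).$$
Proposition 5 and (2.2) complete the proof. ∎

## 4. A determinant governed by Green energy

Assume (K) from now on. Write $\mathcal G(\sigma)=\iint G\,d\sigma\,d\sigma$, and let $K_r$ be the closed $r$-neighbourhood of $K$. We use standard facts about balayage [AG, Chapter 5] and the positive definiteness of Green energy.

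Exhaust $\Omega$ by compact sets $F_n$. The balayage of the function $x$ onto $F_n$ is a potential $G\nu_n\le x$, with $\nu_n$ supported in $F_n$ and with equality in the interior of $F_n$. These potentials increase to a potential $G\nu$, and
$$\nu_n\to\nu\ \text{weakly},\qquad\mathcal G(\nu_n)\le\int x\,d\nu_n. \tag{4.1}$$
We have $G\nu=x$ on $\Omega$. A connected planar set with more than one point is non-thin at every point of its closure [R, Theorem 3.8.3]. Since $\Omega$ has finitely many components, $G\nu=x$ on all of $K$. Uniqueness follows from positive definiteness.

In the same way there is a measure $\mu$ on $K$ with $G\mu=1$ on $K$. Then
$$\mathcal G(\nu)=\mathfrak d,\qquad\mathcal G(\mu)=\mu(K),\qquad\iint G\,d\nu\,d\mu=\int x\,d\mu=\mathfrak q.$$
For the disc $|z-d|\le r$, one has $G\mu=\min\big(1,G(\cdot,\sqrt{d^2-r^2})/\operatorname{arcosh}(d/r)\big)$. Its behaviour at infinity gives the value of $\mathfrak q$ stated in §1.

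For compact $F\subset\mathbb H$ and $\ell\in\mathbb R$, let $C_F(\ell)\ge0$ be the operator on $L^2(F)$ with kernel
$$\int_{-\infty}^\ell e^{k(z+\bar w)}dk=\frac{e^{\ell(z+\bar w)}}{z+\bar w}.$$
Put $Z_F(\ell,u)=\ln\det(1+e^{-2u}C_F(\ell))$.

**Lemma 6.** Suppose that $\ell/L\to\alpha$ and $u/L\to t$ as $L\to\infty$. Then
$$\lim_{r\downarrow0}\limsup_{L\to\infty}L^{-2}Z_{K_r}(\ell,u)\le\alpha^2\mathfrak d-2\alpha t\mathfrak q+t^2\mu(K), \tag{4.2}$$
$$\sup_{F\subset\Omega}\liminf_{L\to\infty}L^{-2}Z_F(\ell,u)\ge(2\alpha-1)\mathfrak d-2t\mathfrak q. \tag{4.3}$$

*Proof.* The Fredholm expansion and Cauchy's determinant formula give
$$e^{Z_F(\ell,u)}=\sum_{n\ge0}\frac1{n!}\int_{F^n}\exp\Big(2\sum_i(\ell x_i-u)-\sum_{i\ne l}G(z_i,z_l)\Big)\prod_i\frac{dx_i\,dy_i}{2x_i}. \tag{4.4}$$

For the upper bound, define
$$I_r(\alpha,t)=\sup\Big\{2\int(\alpha x-t)\,d\sigma-\mathcal G(\sigma):\ \sigma\ge0,\ \operatorname{supp}\sigma\subset K_r\Big\}.$$
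Since $G\ge c>0$ on $K_r\times K_r$, only measures of bounded mass matter. So $I_r$ is continuous. Weak compactness and lower semicontinuity of $\mathcal G$ give $I_r\downarrow I_0$ as $r\downarrow0$. On $K$ we have $\alpha x-t=G(\alpha\nu-t\mu)$. Positive definiteness therefore gives $I_0(\alpha,t)\le\mathcal G(\alpha\nu-t\mu)$, which is the right side of (4.2).

We now smear the charges, as in Onsager's lemma. Given $z_i\in K_r$, let $\sigma_i$ be the uniform probability measure on the circle of radius $r$ about $z_i$. Superharmonicity gives
$$\sum_{i\ne l}G(z_i,z_l)\ge\mathcal G\Big(\sum_i\sigma_i\Big)-nC_r.$$
The exponent in (4.4) is thus at most $L^2I_{2r}(\ell/L,u/L)+nC_r$. Summing over $n$ yields $Z_{K_r}\le L^2I_{2r}(\ell/L,u/L)+C_r'$. This proves (4.2).

For the lower bound, let $\sigma\ne0$ be a positive measure with bounded density, supported in a compact $F\subset\Omega$. Keep only the term $n=\lfloor L\sigma(F)\rfloor$ of (4.4), and apply Jensen's inequality for $(\sigma/\sigma(F))^{\otimes n}$. The factorial and the densities contribute $O(L\ln L)$ to the logarithm, so
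$$\liminf L^{-2}Z_F\ge2\int(\alpha x-t)\,d\sigma-\mathcal G(\sigma).$$
Take for $\sigma$ a small radial mollification of $\nu_n$. This preserves $\int(\alpha x-t)\,d\nu_n$ and does not increase the energy. Now (4.1) gives (4.3). ∎

## 5. Proof of Theorem 2

In this section $T(E)$ is regarded as an operator on $L^2(K)$. For holomorphic $\phi$, define
$$\mathcal D\phi=ve^{-x^2/2}\sum_{n=0}^{j-1}\frac{p^{(n)}(-x)}{n!}\phi^{(n)}(z).$$
Then $v\varphi_ke^{iky}=e^{-k^2/2}\mathcal De^{kz}$. For compact $F\subset\Omega$ and small $r>0$,
$$c_F\|\phi\|_{L^2(F)}\le\|\mathcal D\phi\|\le C_r\|\phi\|_{L^2(K_r)}. \tag{5.1}$$
The upper bound is Cauchy's estimate. For the lower bound, the sum $U$ in the definition of $\mathcal D\phi$ satisfies $\bar\partial^jU=0$ and $\bar\partial^{j-1}U=c\phi$ with $c\ne0$. Apply the interior estimate for the elliptic operator $\bar\partial^j$.

For $k\ge k_0$, put
$$g_k=(2\pi\varepsilon(k))^{-1/2}v\psi_ke^{iky},\qquad\beta(k)=(2\pi\varepsilon(k))^{-1/2}e^{-k^2/2}.$$
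By (2.1), (2.4) and Cauchy's estimate on discs of radius $1/k$,
$$\begin{gathered}g_k=\beta(k)\mathcal De^{kz}+r_k,\qquad\|r_k\|+\|\partial_kr_k\|\le Ce^{-ck},\\ \beta(k)\asymp k^{1/2-j},\qquad\beta'/\beta=O(1/k).\end{gathered} \tag{5.2}$$

Let $\vartheta=\varepsilon/(\varepsilon+\lambda)$. For $f\in L^2(k_0,\infty)$ define
$$Sf=\int_{k_0}^\infty\vartheta^{1/2}f\,g_k\,dk,\qquad S_0f=\int_{k_0}^\infty\vartheta^{1/2}\beta f\,\mathcal De^{kz}\,dk.$$
Then $\|S-S_0\|_2\le C$. Put $B=SS^*$ and $B_0=S_0S_0^*$. The operator $B$ is the contribution of the last term of (2.5) to $T(\mathcal E_j-\lambda)$. Let $n(a;B)$ be the number of its eigenvalues greater than $a$.

### 5.1. The eigenvalues of $B$

**Lemma 7.** For every $a>0$, we have $n(a;B)=\mathfrak qL+o(L)$. Moreover,
$$\operatorname{Tr}B(1+B)^{-1}+\operatorname{Tr}B_0(1+B_0)^{-1}=O(L). \tag{5.3}$$
If $j=1$, then
$$\operatorname{Tr}\big(xB_0(1+B_0)^{-1}\big)=\mathfrak dL+o(L). \tag{5.4}$$

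*Proof.* Define $\Phi(s,t)=\ln\det(1+e^{-2tL}e^{sLx}B_0e^{sLx})$. We allow $s\ne0$ only when $j=1$. In that case $\mathcal D$ is a multiplication operator, so (5.1) also holds with the weight $e^{sLx}$ inserted. We claim that
$$\limsup_{\lambda\downarrow0}\big|L^{-2}\Phi(s,t)-(\mathfrak d+2s\mathfrak d-2t\mathfrak q)\big|\le C(s^2+t^2). \tag{5.5}$$
We use that $X\mapsto\ln\det(1+X)$ is subadditive on nonnegative trace-class operators and is at most $\operatorname{Tr}X$. Also, up to conjugation by $e^{isLy}$, the weight $e^{sLx}$ changes $C_F(\ell)$ into $C_F(\ell+sL)$.

For the upper bound, consider the part $k>L+C_1$ of $e^{-2tL}e^{sLx}B_0e^{sLx}$. By (2.2), its trace is at most $\int_{L+C_1}^\infty e^{-L(k-L)/2+Ck}dk$. This is $O(1)$ if $C_1=C_1(s,t)$ is large. On the remaining range, $\vartheta\beta^2\le C$. So (5.1) and the min-max principle give
$$\Phi(s,t)\le Z_{K_r}\big((1+s)L+C_1,\ tL-C_r\big)+O(1).$$

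For the lower bound, keep only $k\in[k_0,L]$, where $\vartheta\beta^2\ge cL^{1-2j}$. Put $u=tL+j\ln L$. For fixed compact $F\subset\Omega$ and large $L$, (5.1) and subadditivity give
$$\Phi(s,t)\ge Z_F((1+s)L,u)-Z_F(sL+k_0,u).$$
Lemma 6, applied with $\alpha=1+s$ and $\alpha=s$, now proves (5.5).

Since $\Phi(0,-1)\ge2L\operatorname{Tr}B_0(1+B_0)^{-1}$, we obtain (5.3) for $B_0$. It follows for $B$ because $\operatorname{Tr}B(1+B)^{-1}\asymp\rho(S)$, the same holds for $B_0$ and $S_0$, and $\rho(S-S_0)\le C$.

For $t>0$, comparing eigenvalue by eigenvalue gives
$$\Phi(0,t)-\Phi(0,2t)\le2tL\,n(a;B_0)+(1+a)e^{-2tL}\operatorname{Tr}B_0(1+B_0)^{-1},$$
$$\Phi(0,-2t)-\Phi(0,-t)\ge(2tL-o(1))\,n(a;B_0).$$
By (5.5), both left sides equal $(2t\mathfrak q+O(t^2)+o(1))L^2$. Let $\lambda\downarrow0$ and then $t\downarrow0$. This gives $n(a;B_0)/L\to\mathfrak q$ for every $a>0$. Ky Fan's inequality transfers the result to $B$.

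Finally, $\Phi(s,0)$ is convex in $s$. Indeed, its exponential is
$$\sum_n\frac1{n!}\int_{K^n}e^{2sL\sum x_i}\det\big(B_0(z_i,z_l)\big),$$
and all these determinants are nonnegative. Convexity and (5.5) imply $L^{-2}\partial_s\Phi(0,0)\to2\mathfrak d$. Since $\partial_s\Phi(0,0)=2L\operatorname{Tr}(xB_0(1+B_0)^{-1})$, this is (5.4). ∎

### 5.2. Crossing the threshold

Put $\|u\|_B=\|(1+B)^{-1/2}u\|$.

**Lemma 8.** For $k\ge k_0$,
$$\|g_k\|_B+L^{-1}\|\partial_kg_k\|_B\le CL^{1/2}e^{L|k-L|/8}.$$

*Proof.* We have $\|Sf\|_B\le\|f\|$, and hence $\|S_0f+u\|_B\le C\|f\|+\|u\|$.

Fix a small $r$. Let $\mathsf b(z)=\left(\frac{z-1}{z+1}\right)^n$ with $n=\lceil C_2L\rceil$, where $C_2$ is so large that $|e^{Lz}\mathsf b(z)|\le1$ on $K_r$. Put $\varrho=L/16$. Then $|\mathsf b|^{-1}\le C$ on $\{|z|\ge\varrho/4\}$.

Let $\phi$ be entire, and put $M=\max_{|z|\le\varrho}|\phi|$. Let $\mathcal P$ be the principal part of $\phi/\mathsf b$ at its only possible pole, $z=1$. Cauchy's formula on the circles of radii $\varrho$ and $\varrho/4$ gives
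$$|\phi/\mathsf b-\mathcal P|\le CM\quad(|z|\le\varrho/2),\qquad|\mathcal P|\le CM\varrho/|z|\quad(|z|\ge\varrho/2).$$
Thus $\mathsf h=\mathsf b\mathcal P$ is holomorphic in $\mathbb H$ and satisfies
$$|\mathsf h|\le CM\min(1,\varrho/|z|)\ \text{ in }\mathbb H,\qquad|e^{Lz}(\phi-\mathsf h)|\le CM\ \text{ on }K_r.$$
By the Paley–Wiener theorem,
$$e^{Lz}\mathsf h(z)=\int_{-\infty}^Lf(k)e^{kz}dk,\qquad\|f\|\le CML^{1/2}.$$

The part $k<k_0$ of this integral is bounded on $K_r$ by $C\|f\|$. On $[k_0,L]$ we have $\beta(L)\le C\vartheta^{1/2}\beta$. Hence $\beta(L)\mathcal D(e^{Lz}\phi)=S_0\tilde f+u$ with $\|\tilde f\|+\|u\|\le CML^{1/2}$, and so
$$\|\beta(L)\mathcal D(e^{Lz}\phi)\|_B\le CML^{1/2}.$$
Apply this to $\phi=e^{(k-L)z}$ and to $\phi=ze^{(k-L)z}$. The lemma follows from (5.2), since $\beta(k)/\beta(L)\le e^{C|k-L|}$. ∎

Let $\mathcal A=\{\zeta:\frac12\le|\zeta|\le2,\ \operatorname{Im}\zeta\ge0\}$, with boundary values taken from above. Put $T_{\rm reg}=v(\mathcal R_<+\mathcal R_>)v$.

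**Lemma 9.** For $\zeta\in\mathcal A$,
$$T(\mathcal E_j+\lambda\zeta)=B+(1+B)^{1/2}X_\lambda(\zeta)(1+B)^{1/2}+T_{\rm reg}(\mathcal E_j+\lambda\zeta),$$
where the functions $X_\lambda$ are uniformly bounded and equicontinuous on $\mathcal A$ in trace norm.

*Proof.* Substituting $t=\varepsilon(k)/\lambda$ in (2.5) gives
$$X_\lambda(\zeta)=(1+\zeta)\int_0^{\varepsilon(k_0)/\lambda}\frac{\Gamma(t)\,dt}{(t-\zeta)(t+1)},\qquad\Gamma(t)=\frac{[(1+B)^{-1/2}g_k]}{\tau(k)}.$$
By Lemma 8, (2.2) and the inequality $L/k\le1+|k-L|$,
$$\|\Gamma(t)\|_1\le C(L/k)e^{L|k-L|/4}\le C\max(t,1/t)^{3/4}.$$
So the integral over $t\notin[\frac14,4]$ is uniformly bounded, together with its $\zeta$-derivative.

On $[\frac14,4]$ we have $|k-L|\le C/L$, $|dk/dt|\le C/L$ and $|\tau'|\le CL^2$. Lemma 8 then gives $\|\Gamma'(t)\|_1\le C$. The Plemelj–Privalov estimate shows that this part of the integral is uniformly bounded and uniformly Hölder continuous on $\mathcal A$. ∎

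### 5.3. Proof of Theorem 2(a) and (b)

Let $A=A(\mathcal E_j\pm\lambda)$. The operators $\operatorname{Re}X_\lambda(\pm1)$ and $\operatorname{Re}T_{\rm reg}$ are bounded in Hilbert–Schmidt norm. Each therefore has $O(1)$ eigenvalues of modulus greater than $\frac14$. By Lemma 9, on a subspace of bounded codimension we have the form inequalities
$$\tfrac34B-\tfrac12\le A\le\tfrac54B+\tfrac12 .$$
Hence $A$ has $O(1)$ eigenvalues below $-1$. By (2.7) with $J=1$, this proves (b).

The number of eigenvalues of $A$ in $[1,\infty)$ lies between $n(2;B)-C$ and $n(\frac13;B)+C$. By (2.7) with $J=-1$, Lemma 7 and (2.2), this proves (a). ∎

### 5.4. Proof of Theorem 2(c)

Now $j=1$ and $\mathcal R_<=0$. By (2.6), $\|T_{\rm reg}\|_2$ and $\|T_{\rm reg}'\|_1$ are bounded in a complex neighbourhood of $E=1$. Also
$$T_\lambda:=T(1-\lambda)=B+T_{\rm reg}(1-\lambda)\ge B.$$

*Step 1: a limit below the threshold.* We show that
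$$\Psi(\lambda):=\lambda\operatorname{Tr}\big((1+T_\lambda)^{-1}T'(1-\lambda)\big)\longrightarrow\mathfrak d. \tag{5.6}$$
Put $\mathsf p(k)=\|(1+T_\lambda)^{-1/2}g_k\|^2\le\|g_k\|_B^2$. By Lemma 8 and (5.3),
$$\mathsf p(k)\le CLe^{L|k-L|/4},\qquad\int_{k_0}^\infty\vartheta\,\mathsf p\,dk=O(L). \tag{5.7}$$
Differentiating (2.5) gives $\Psi=\int\vartheta(1-\vartheta)\mathsf p\,dk+O(\lambda)$. We also have
$$\vartheta'=-\tau\vartheta(1-\vartheta),\qquad\vartheta(1-\vartheta)\le e^{-L|k-L|/2},\qquad|\tau-2L|\le2|k-L|+C.$$
Using (5.7) and integrating by parts, we obtain
$$2L\Psi=-\int\vartheta'\mathsf p\,dk+O(1)=\int\vartheta\,\mathsf p'\,dk+O(1).$$

For $j=1$, (5.2) gives $\partial_kg_k=(z+\beta'/\beta)g_k+O(e^{-ck})$. By (5.7) and the Cauchy–Schwarz inequality, the remainder contributes $O(\sqrt L)$ to the last integral. The term $\beta'/\beta$ contributes at most $C_a+CL/a$ for every fixed $a>k_0$, as one sees by splitting the integral at $k=a$. Its contribution is therefore $o(L)$. Hence
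$$2L\Psi=2\operatorname{Re}\operatorname{Tr}\big(zB(1+T_\lambda)^{-1}\big)+o(L).$$

Next we use the identities
$$B(1+T_\lambda)^{-1}-B(1+B)^{-1}=-B(1+B)^{-1}T_{\rm reg}(1+T_\lambda)^{-1},$$
$$B(1+B)^{-1}-B_0(1+B_0)^{-1}=(1+B_0)^{-1}\big(S_0(S-S_0)^*+(S-S_0)S^*\big)(1+B)^{-1}.$$
By (5.3), the operators $B(1+B)^{-1}$, $(1+B_0)^{-1}S_0$ and $S^*(1+B)^{-1}$ have Hilbert–Schmidt norm $O(\sqrt L)$. So both right sides have trace norm $O(\sqrt L)$. Thus
$$2L\Psi=2\operatorname{Tr}\big(xB_0(1+B_0)^{-1}\big)+o(L),$$
and (5.4) proves (5.6).

*Step 2: continuation to the spectrum.* For $\zeta\in\mathcal A$, define
$$\Delta_\lambda(\zeta)=\det\Big(1+(1+T_\lambda)^{-1/2}\big(T(1+\lambda\zeta)-T_\lambda\big)(1+T_\lambda)^{-1/2}\Big).$$
These functions are holomorphic in the interior of $\mathcal A$. They are uniformly bounded and equicontinuous on $\mathcal A$. This follows from Lemma 9, the bound on $\|T_{\rm reg}'\|_1$, and $\|(1+T_\lambda)^{-1/2}(1+B)^{1/2}\|\le1$.

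For $u\in[\frac12,2]$, (5.6) gives
$$\ln\Delta_\lambda(-u)=-\int_\lambda^{u\lambda}\Psi(s)\frac{ds}s\longrightarrow-\mathfrak d\ln u .$$
By the reflection principle, every uniform subsequential limit of $\Delta_\lambda$ equals $(-\zeta)^{-\mathfrak d}$, with $\arg(-\zeta)\in[-\pi,0]$. By the Arzelà–Ascoli theorem, the whole family converges uniformly. The limit has no zeros, so the logarithms normalized by $\ln\Delta_\lambda(-1)=0$ also converge uniformly. In particular,
$$\operatorname{Im}\ln\Delta_\lambda(\zeta)\to\pi\mathfrak d\quad\text{uniformly for }\zeta\in[\tfrac12,2].$$

On the other hand, for $E\notin[1,\infty)$, the resolvent identity and Krein's trace formula give
$$\operatorname{Tr}\big((1+T(E))^{-1}T'(E)\big)=\operatorname{Tr}\big((H_0-E)^{-1}-(H_0+V-E)^{-1}\big)=\int_1^\infty\frac{\xi(s;V)}{(s-E)^2}\,ds.$$
Integrating in $E$, we find
$$\ln\Delta_\lambda(\zeta)=\int_1^\infty\xi(s;V)\Big(\frac1{s-1-\lambda\zeta}-\frac1{s-1+\lambda}\Big)ds .$$
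Hence $\operatorname{Im}\ln\Delta_\lambda(\zeta)=\pi\,\xi(1+\lambda\zeta;V)$ for almost every $\zeta\in[\frac12,2]$. Therefore $\xi(1+\lambda;V)\to\mathfrak d$. ∎
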